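\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\cEnd}{{\mathcal E}nd}
\newcommand{\cHom}{{\mathcal H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{nota}[subsection]{Notation}

\begin{document}

\title{Singularities of Derived Equivalent Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

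\begin{abstract}
We show that derived equivalences of normal projective varieties do not preserve singularities of klt type or of log canonical type. Over any algebraically closed field, we construct a threefold with toric singularities having a Fourier--Mukai partner which is not log canonical along a curve, for any choice of boundary. In every positive characteristic, we show that strong $F$-regularity, $F$-rationality, $F$-purity and $F$-injectivity are not preserved either, even among fourfolds with hypersurface singularities.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We fix an algebraically closed field $k$. Two projective varieties $X$ and $Y$ are {\em Fourier--Mukai partners} if there is an exact $k$-linear equivalence $D^b(X)\simeq D^b(Y)$ between their bounded derived categories of coherent sheaves. Such an equivalence is always an integral transform \cite[Cor. 1.3]{ballard}. Lank \cite[Question 1.1]{lank1} asks which invariants of the local rings are shared by Fourier--Mukai partners. The answer is positive for each member of the homological hierarchy
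$$\text{regular}\Rightarrow \text{complete intersection}\Rightarrow \text{Gorenstein}\Rightarrow \text{Cohen--Macaulay},$$
by work of Hern\'andez Ruip\'erez, L\'opez Mart\'in and Sancho de Salas \cite{HLS}, Guisado Villalgordo and Lank \cite{GL}, and Lank \cite{lank1, lank2}. We will consider two other standard hierarchies. The first comes from birational geometry. A normal variety $X$ is of {\em klt type} (respectively {\em lc type}) if $(X,\Delta)$ is Kawamata log terminal (respectively log canonical) for some effective $\Q$-divisor $\Delta$, see \cite{dFH}. It has {\em toric singularities} if its completed local rings at closed points are those of normal toric varieties. For projective varieties in characteristic zero, we have
$$\text{toric singularities}\Rightarrow \text{klt type}\Rightarrow \text{lc type}.$$
Our main result is that a derived equivalence can lose all three properties at once.

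\begin{thm}\label{thm:introA}
There exist normal Cohen--Macaulay projective threefolds $X$ and $Y$, and a curve $\Gamma\subset Y$, such that
\begin{enumerate}
\item $X$ and $Y$ are Fourier--Mukai partners;
\item $X$ has toric singularities;
\item no open subset of $Y$ which meets $\Gamma$ is of lc type.
\end{enumerate}
\end{thm}

The failure in (3) already occurs in codimension two, and the log discrepancy responsible for it can be made arbitrarily negative. Theorem \ref{thm:toric} has the precise form. The threefold $X$ is not $\Q$-Gorenstein. We do not decide whether log terminal singularities in the narrower sense, where $K_X$ is required to be $\Q$-Cartier, are preserved.

The second hierarchy is defined by the Frobenius map in characteristic $p>0$:
$$\begin{array}{ccc}
\text{strongly $F$-regular} & \Rightarrow & \text{$F$-rational}\\
\Downarrow & & \Downarrow\\
\text{$F$-pure} & \Rightarrow & \text{$F$-injective.}
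\end{array}$$
Krah and Vial \cite{KV} proved that {\em global} $F$-regularity is a derived invariant of normal Gorenstein projective varieties. For the local properties, the Gorenstein hypothesis does not help.

\begin{thm}\label{thm:introB}
Suppose that $k$ has characteristic $p>0$. There exist normal projective fourfolds $X$ and $Y$ with hypersurface singularities such that
\begin{enumerate}
\item $X$ and $Y$ are Fourier--Mukai partners;
\item all local rings of $X$ are strongly $F$-regular;
\item $Y$ fails to be $F$-injective along a curve.
\end{enumerate}
\end{thm}

Taken together, the two theorems answer Lank's question for all seven properties.

\begin{cor}\label{cor:intro}
Among normal Cohen--Macaulay projective varieties, the following properties need not pass to a Fourier--Mukai partner:
\begin{enumerate}
\item in characteristic zero and each dimension $\ge 3$: having toric singularities, being of klt type, and being of lc type;
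\item in characteristic $p$ and each dimension $\ge 3$: having toric singularities, strong $F$-regularity, and $F$-purity;
\item in characteristic $p$ and each dimension $\ge 4$, for Gorenstein varieties: strong $F$-regularity, $F$-rationality, $F$-purity, and $F$-injectivity.
\end{enumerate}
\end{cor}

In the last section, we also give a pair of canonical Gorenstein threefolds showing that multiplicity, embedding dimension, isolatedness, and minimal log discrepancies at closed points are not preserved.

All of our pairs are base changes of the Atiyah flop, and the equivalences come from known methods. For the flop itself, the equivalence is due to Bondal and Orlov \cite{BO}. Chen \cite{chen} and Van den Bergh \cite{vdb} treated singular flops, and Kuznetsov \cite{kuznetsov} developed base change in general. We use Van den Bergh's tilting theorem. The work lies in choosing a base change which affects the two sides differently, and in computing the singularities that result. The fact that $F$-regularity behaves badly without a $\Q$-Gorenstein hypothesis is familiar from Singh's example in deformation theory \cite{singh}.

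\section{Flops with one dimensional fibres}

By a variety, we mean an integral separated scheme of finite type over $k$. A birational morphism is {\em small} if its exceptional locus has codimension at least two.

\subsection*{A criterion for derived equivalence}

We need the following case of \cite[\S 3.2 and Prop. 3.3.1]{vdb}. In the language of that paper, the hypotheses make $\cO_X\oplus L$ a local projective generator. Nothing is assumed about the singularities.

\begin{thm}[Van den Bergh]\label{thm:vdb}
Let $f:X\to Z$ be a morphism of projective varieties with fibres of dimension at most one and $\bR f_*\cO_X=\cO_Z$. Let $L$ be an $f$-ample and $f$-globally generated line bundle with $R^1f_*L^{-1}=0$, and set $\cA=f_*\cEnd(\cO_X\oplus L)$. Then $\bR f_*\cHom(\cO_X\oplus L,-)$ is an equivalence from $D^b(X)$ to the bounded derived category of coherent right $\cA$-modules.
\end{thm}

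\begin{cor}\label{cor:flop}
Let $f_\pm:X_\pm\to Z$ be small birational morphisms of normal projective varieties, and let $U\subset Z$ be the largest open set over which both are isomorphisms. Suppose that $L_\pm$ are line bundles on $X_\pm$ such that
\begin{enumerate}
\item locally on $Z$, two sections of $L_\pm$ define a closed embedding $X_\pm\hookrightarrow Z\times \PP^1$;
\item $L_+|_U\otimes L_-|_U\cong \cO_U$.
\end{enumerate}
Then $X_+$ and $X_-$ are Fourier--Mukai partners.
\end{cor}

\begin{proof}
Since $Z$ is normal, $f_{\pm*}\cO_{X_\pm}=\cO_Z$. By (1), the sheaf $R^1f_{\pm*}L_\pm^j$ is locally a quotient of $\cO_Z\otimes H^1(\PP^1,\cO(j))$, so it vanishes for $j\ge -1$. Thus Theorem \ref{thm:vdb} applies on both sides, and gives sheaves of algebras $\cA_\pm$. The varieties $X_\pm$ are normal and the complement of $f_\pm^{-1}U$ has codimension at least two. Therefore $\cA_\pm=\iota_*\cEnd(\cO_U\oplus L_\pm|_U)$, where $\iota:U\to Z$ is the inclusion. By (2),
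$$(\cO_U\oplus L_-|_U)\otimes L_+|_U\cong \cO_U\oplus L_+|_U.$$
Hence $\cA_+\cong \cA_-$.
\end{proof}

\subsection*{The quadric cone}

\begin{nota}\label{nota:quadric}
Let $r\ge 0$, and let $z,w_1,\ldots,w_r,a,b,c,d$ be coordinates on $\PP^{r+4}$. We set
$$Q=\{ad=bc\},\qquad \Sigma=\{a=b=c=d=0\},\qquad o=(1:0:\cdots:0)\in\Sigma.$$
The two small resolutions of $Q$ are
\begin{align*}
M_+&=\{x_2a=x_1c,\ x_2b=x_1d\}\subset Q\times \PP^1_{(x_1:x_2)},\\
M_-&=\{y_2a=y_1b,\ y_2c=y_1d\}\subset Q\times \PP^1_{(y_1:y_2)}.
\end{align*}
We write $C_\pm\cong\PP^1$ for the fibre of $M_\pm$ over $o$.
\end{nota}

The maps $M_\pm\to Q$ are isomorphisms away from $\Sigma$, and the preimage of $\Sigma$ is $\Sigma\times\PP^1$. On $Q\setminus\Sigma$, the product of the two pullbacks of $\cO_{\PP^1}(1)$ is $\cO_Q(1)$. After twisting one of them by $\cO_Q(-1)$, we obtain line bundles $L_\pm$ on $M_\pm$ satisfying conditions (1) and (2) of Corollary \ref{cor:flop}.

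Over the chart $z=1$, both resolutions are described by the substitution
$$a=x_1y_1,\qquad b=x_1y_2,\qquad c=x_2y_1,\qquad d=x_2y_2.$$
On $M_+$, we set $x=(1,t)$ or $x=(t,1)$. Then $t,y_1,y_2,w_1,\ldots,w_r$ are coordinates, and the ideal of $o$ generates the ideal $(y_1,y_2,w_1,\ldots,w_r)$ of $C_+$. On $M_-$, the roles of $x$ and $y$ are exchanged. Note that any form of bidegree $(j,j)$ in $(x,y)$ can be written as a form of degree $j$ in $a,b,c,d$.

For $N\ge 1$, let $V_N$ be the space of forms of degree $N+1$ on $\PP^{r+4}$ which vanish to order at least $N$ at $o$.

\begin{lemma}\label{lemma:bertini}
A linear system of forms of degree $N+1$ which contains $V_N$ defines a locally closed embedding of $\PP^{r+4}\setminus\{o\}$.
\end{lemma}

\begin{proof}
If $l$ is any coordinate other than $z$, then $V_N$ contains the product of $l^N$ with every linear form. These products embed the open set $l\ne 0$ in the affine chart $l^{N+1}\ne 0$ of the target, and that open set is the full preimage of the chart.
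\end{proof}

In particular, Bertini's theorem applies to such a system away from $o$, in every characteristic.

\section{Toric singularities and log discrepancies}

In this section, we take $r=0$, so that $Q$ is a threefold with a node at $o$. Fix integers $m,n\ge 2$. For $\epsilon\in\{0,1\}$, consider the monomial algebra
$$T_\epsilon=k[\tau,\ u,\ u\xi,\ \ldots,\ u\xi^n,\ \tau^\epsilon u^m\xi^{-1}]\subset k[\tau,u,\xi^{\pm1}].$$
It is a positively graded domain of dimension three, with $\deg\tau=\deg u=1$ and $\deg\xi=0$. So its completion $\hat T_\epsilon$ at the origin is also a domain of dimension three. We denote log discrepancies by $A(E;X,\Delta)$. Our goal is to prove the following.

\begin{thm}\label{thm:toric}
There exist normal Cohen--Macaulay projective threefolds $X_\pm$ and irreducible curves $\Gamma_\pm\subset X_\pm$ with the following properties:
\begin{enumerate}
\item $X_+$ and $X_-$ are Fourier--Mukai partners, and $X_\pm\setminus\Gamma_\pm$ is smooth;
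\item the completed local ring of $X_+$ at any closed point of $\Gamma_+$ is isomorphic to $\hat T_0$ or $\hat T_1$, so $X_+$ has toric singularities;
\item there is a prime divisor $E$ over $X_-$ with centre $\Gamma_-$ such that
$$A(E;U,\Delta)\le 1-\frac{m(n-1)}{m+n}$$
for every open set $U\subset X_-$ meeting $\Gamma_-$, and every effective $\Q$-divisor $\Delta$ on $U$ for which $K_U+\Delta$ is $\Q$-Cartier.
\end{enumerate}
\end{thm}

For $(m,n)=(4,3)$, the bound in (3) is $-1/7$, and this gives Theorem \ref{thm:introA}. For $m=n$, the bound is $(3-n)/2$. We first construct the threefolds, and then treat the two sides separately.

\subsection*{A flat cover of the quadric}

We use the finite flat algebra attached to a binary form, in the geometric description found in \cite{wood}. Take a third projective line with coordinates $(s_1:s_2)$, and set
$$\alpha=x_1s_2-x_2s_1,\qquad \beta=y_1s_2^n-y_2s_1^n.$$
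The product $\alpha\beta$ is linear in $a,b,c,d$ and has degree $n+1$ in $s$. The asymmetry between $X_+$ and $X_-$ will come from the different degrees of the two factors in $s$. Let
$$G=z^m\alpha\beta+h,\qquad h\in V_m\otimes H^0(\PP^1,\cO(n+1)).$$
On $Q\times\PP^1$, we can write $h=zh_m+h_{m+1}$, where $h_j(x;y;s)$ has tridegree $(j,j,n+1)$. Define the binary form
$$\Theta(s_1,s_2)=h_m(s_1,s_2;\,s_1^n,s_2^n;\,s_1,s_2).$$

\begin{lemma}\label{lemma:general}
For general $h$, the following conditions hold:
\begin{enumerate}
\item[(G1)] the divisor $G=0$ in $(Q\setminus\{o\})\times\PP^1$ is smooth;
\item[(G2)] it contains no fibre $\{q\}\times\PP^1$ with $q\ne o$;
\item[(G3)] $\Theta$ is nonzero and has only simple zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:bertini}, the span of $z^m\alpha\beta$ and all possible $h$ embeds $(Q\setminus\{o\})\times\PP^1$. So (G1) follows from Bertini's theorem. For fixed $q\ne o$, containing $\{q\}\times\PP^1$ imposes $n+2>\dim Q$ independent conditions on $h$, which gives (G2). The form $h_m$ is a general section of a very ample line bundle on $(\PP^1)^3$, and $\Theta$ is its restriction to a smooth curve. This gives (G3).
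\end{proof}

Fix such an $h$. For $M\in\{Q,M_+,M_-\}$, let $D_M\subset M\times\PP^1$ be the divisor $G=0$, with projection $\pi:D_M\to M$. The ideal sheaf sequence of $D_M$ yields an exact sequence
\begin{equation}\label{eq:binary}
0\to\cO_M\to\pi_*\cO_{D_M}\to \cO_M(-m-1)\otimes H^1(\PP^1,\cO(-n-1))\to 0,
\end{equation}
where $\cO_M(1)$ is pulled back from $Q$. These sequences are compatible with pullback along $M_\pm\to Q$. Thus $\pi_*\cO_{D_M}$ is locally free of rank $n+1$, and its formation commutes with these two base changes. We set
$$Z=\Spec_Q\pi_*\cO_{D_Q},\qquad \tX_\pm=D_{M_\pm},\qquad X_\pm=\Spec_{M_\pm}\pi_*\cO_{\tX_\pm}=Z\times_QM_\pm.$$
Then $\tX_\pm\xrightarrow{\rho}X_\pm\to M_\pm$ is the Stein factorization of $\pi$. Let $E_\pm=C_\pm\times\PP^1\subset\tX_\pm$ and $\Gamma_\pm=\rho(E_\pm)$. The fibres of $\pi$ over $C_\pm$ are connected, so $\Gamma_\pm$ is a curve which maps bijectively to $C_\pm$.

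\begin{lemma}\label{lemma:partners}
The schemes $X_\pm$ are normal Cohen--Macaulay projective threefolds, and they are smooth away from $\Gamma_\pm$. They are Fourier--Mukai partners.
\end{lemma}

\begin{proof}
By (G1), $\tX_\pm$ is smooth away from $E_\pm$. Since $m\ge 2$, the form $h$ vanishes to order at least two along $E_\pm$. Along $E_+$ we therefore have $dG=\alpha\,d\beta$ with $d\beta\ne0$, and along $E_-$ we have $dG=\beta\,d\alpha$ with $d\alpha\ne 0$. So the singular locus of the hypersurface $\tX_\pm$ is a curve, and $\tX_\pm$ is normal. By (G2), each of its components surjects onto $M_\pm$, and hence meets the connected set $E_\pm$. Thus $\tX_\pm$ is a normal variety, and so is $X_\pm$. By (G2) again, $\rho$ is an isomorphism over $X_\pm\setminus\Gamma_\pm$.

The schemes $X_\pm$ and $Z$ are finite and flat over $M_\pm$ and $Q$, so they are Cohen--Macaulay and projective. The scheme $Z$ is the image of $X_+$, and it is smooth away from the point above $o$. Hence it is a normal variety. The morphisms $X_\pm\to Z$ are birational with exceptional loci $\Gamma_\pm$. Now apply Corollary \ref{cor:flop} to the pullbacks of $L_\pm$.
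\end{proof}

\subsection*{The singularities of the two sides}

\begin{prop}\label{prop:plus}
Let $R$ be the completed local ring of $X_+$ at the point above $x\in C_+$. Then $R\cong\hat T_0$ if $\Theta(x)\ne0$, and $R\cong\hat T_1$ if $\Theta(x)=0$.
\end{prop}

\begin{proof}
Exchanging the indices $1$ and $2$ in $x$, $y$ and $s$ preserves $\alpha\beta$ and (G1)--(G3). So we may work in the chart $x=(1,t)$, at a point $t=t_0$. Let
$$B=k[[t-t_0,y_1,y_2]],\qquad I=(y_1,y_2)\subset B,$$
and let $W\subset\PP^1_B$ be the divisor $G=0$. Then $R=H^0(W,\cO_W)$. The closed fibre $\ell$ of $W$ is $\PP^1_k$. The scheme $W$ is connected, and it is normal by excellence, so it is integral. In the affine coordinate $s=s_2/s_1$, we have $\alpha=s-t$ and $\beta=y_1s^n-y_2$.

First, we choose a better coordinate on $\PP^1_B$. Substituting $y_2=y_1s^n-\beta$ in $h$ gives $h=\beta h'+y_1^mg$, with $h'\in I[s]$ and $g\in B[s]$, where
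$$g\equiv h_m(1,t;\,1,s^n;\,1,s)\pmod I.$$
Thus $G=\beta(s-t+h')+y_1^mg$. By Hensel's lemma, the polynomial $s-t+h'$ has a root $\gamma\in B$ with $\gamma\equiv t\pmod I$. Set $\xi=s-\gamma$ and $\theta=g(\gamma)\in B$. Then $\theta\equiv\Theta(1,t)\pmod I$, and
$$G=\xi G_1+y_1^m\theta$$
for a polynomial $G_1\in B[\xi]$ of degree at most $n$. Since $G\equiv\xi\beta\pmod{I^2}$, we have $G_1\equiv\beta\pmod{I^2}$. So we can write $G_1=y_1P_1-y_2P$, where $P,P_1\in B[\xi]$ have degree at most $n$ and
$$P\equiv1,\qquad P_1\equiv(\xi+t)^n\pmod I.$$
We obtain
\begin{equation}\label{eq:PS}
G=y_1S-y_2\xi P,\qquad S=\xi P_1+y_1^{m-1}\theta.
\end{equation}
Regard $P$ and $S$ as binary forms of degrees $n$ and $n+1$. On $\ell$, the form $P$ vanishes only at $\xi=\infty$, where $S$ does not vanish. Therefore the open sets $P\ne0$ and $S\ne0$ cover $\PP^1_B$.

Next, we produce elements of $R$. Consider the nonzero rational functions
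$$u=\frac{y_1}{P}=\frac{y_2\xi}{S},\qquad v=\frac{\theta u^m}{\xi}=-\frac{G_1}{P^m}$$
on $W$. The two expressions for $u$ show that $u\xi^j$ is regular on $W$ and vanishes on $\ell$, for $0\le j\le n$. The same is true of $v$: use the first expression away from $\xi=0$, and the second near $\xi=0$. So all of these functions lie in the maximal ideal $\fm_R$.

We claim that $1,u,u\xi,\ldots,u\xi^n$ generate $R$ as a $B$-module. By \eqref{eq:binary}, the connecting map identifies $R/B$ with $H^1(\PP^1_B,\cO(-n-1))$. If $\varphi$ is a binary form of degree $n$, then \eqref{eq:PS} gives
$$\frac{y_1\varphi}{P}-\frac{y_2\xi\varphi}{S}=\frac{\varphi}{PS}\,G.$$
Hence the image of $u\varphi$ in $R/B$ is the \v{C}ech class of $\varphi/(PS)$. Modulo $\fm_B$, the forms $P,S$ become a regular sequence $\bar P,\bar S$ in $k[s_1,s_2]$. So the map
$$\big(k[s_1,s_2]/(\bar P,\bar S)\big)_n\to H^1(\PP^1_k,\cO(-n-1)),\qquad \varphi\mapsto\frac{\varphi}{\bar P\bar S},$$
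is injective. Both sides have dimension $n$, so it is bijective. The claim follows from Nakayama's lemma.

If $\Theta(x)\ne0$, then $\theta$ is a unit, and we set $\epsilon=0$ and $\tau=t-t_0$. If $\Theta(x)=0$, we set $\epsilon=1$ and $\tau=\theta$. In either case $\tau,y_1,y_2$ generate $\fm_B$, by (G3), and $\tau^\epsilon u^m\xi^{-1}$ is a unit multiple of $v$. Sending the variables $\tau,u,\xi$ to the rational functions with the same names defines a local homomorphism
$$\hat T_\epsilon\to R.$$
Let $J=(\tau,u,u\xi,\ldots,u\xi^n,v)\subset R$. We have
$$y_1=uP,\qquad y_2=uS/\xi=uP_1+vP^{m-1}.$$
The elements $uP$ and $uP_1$ lie in $J$. For $1\le j\le n(m-1)$, the element $v\xi^j=\theta u^m\xi^{j-1}$ is $\theta$ times a product of $m$ of the generators $u\xi^i$. Therefore $vP^{m-1}\in J$ as well. It follows that $\fm_BR\subset J$, and then $J=\fm_R$ by the claim. So $\hat T_\epsilon\to R$ is surjective. The source is a domain and both rings have dimension three, so it is an isomorphism.
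\end{proof}

\begin{prop}\label{prop:minus}
Let $\ell\subset E_-$ be the fibre over a general point of $C_-$. Then $K_{\tX_-}$ and $mE_-$ are Cartier near $\ell$, and
$$K_{\tX_-}\cdot\ell=n-1,\qquad E_-\cdot\ell=-\frac{m+n}{m}.$$
\end{prop}

\begin{proof}
The statements about $K_{\tX_-}$ follow from adjunction, because $G$ has degree $n+1$ in $s$. For the rest, we work in the chart $y=(1,t)$ of $M_-$. Consider the binary form
$$q_t(s_1,s_2)=h_m(s_1,s_2;\,1,t;\,s_1,s_2)$$
of degree $m+n+1$. At a zero of $\beta=s_2^n-ts_1^n$, the value of $q_t$ is a nonzero multiple of the value of $\Theta$. Since $\Theta$ has finitely many zeros, $q_t$ and $\beta$ have no common zero for general $t$.

On the chart $s_i=1$, the ideal $(x_1,x_2)$ of $E_-$ equals $(\alpha,x_i)$, and $(x_1,x_2)\equiv x_i\cdot(s_1,s_2)$ modulo $\alpha$. So we can write
$$G=\alpha(\beta+h')+x_i^mg,\qquad h'\equiv 0,\quad g\equiv q_t\pmod{(x_1,x_2)}.$$
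At a point of $\ell$ where $\beta\ne0$, the function $x_i$ is a local equation for $E_-$ in $\tX_-$, and
$$\dv(\alpha)=mE_-+\dv(g).$$
At a point of $\ell$ where $\beta=0$, the function $g$ is a unit, so $\alpha$ vanishes only along $E_-$. Therefore $D=\dv(\alpha)-mE_-$ is Cartier near $\ell$, and $D|_\ell=\dv(q_t)$. Since $\alpha$ has degree one in $s$, we obtain $mE_-\cdot\ell=1-(m+n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Statement (1) is Lemma \ref{lemma:partners}. Statement (2) is Proposition \ref{prop:plus}. Note that both $\hat T_0$ and $\hat T_1$ occur, and they are normal because $X_+$ is. So the graded monomial algebras $T_\epsilon$ are normal, and define toric varieties.

For (3), take $E=E_-$, which is the only exceptional divisor of $\rho:\tX_-\to X_-$. Let $A=A(E;U,\Delta)$, and let $\tilde\Delta$ be the strict transform of $\Delta$. Over $U$, we have
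$$K_{\tX_-}+\tilde\Delta+(1-A)E=\rho^*(K_U+\Delta).$$
A general fibre $\ell$ of $E$ lies over $U$ and is not contained in the support of $\tilde\Delta$. By Proposition \ref{prop:minus}, the divisor $\tilde\Delta$ is $\Q$-Cartier near $\ell$, so $\tilde\Delta\cdot\ell\ge0$. Intersecting with $\ell$ gives
$$(1-A)\,\frac{m+n}{m}=n-1+\tilde\Delta\cdot\ell\ge n-1,$$
which is the required inequality.
\end{proof}

\begin{cor}\label{cor:klt}
Suppose that $m(n-1)>m+n$. In characteristic zero, $X_+$ is of klt type and $X_-$ is not of lc type. In characteristic $p$, all local rings of $X_+$ are strongly $F$-regular, and $X_-$ is not $F$-pure at any point of $\Gamma_-$.
\end{cor}

\begin{proof}
The statements about $X_+$ hold for any projective variety $X$ with toric singularities. We recall why. By Artin approximation \cite[Cor. 2.6]{artin}, $X$ is \'etale locally toric. So $\bigoplus_{j\ge0}\cO_X(-jK_X)$ is finitely generated, and its $\Proj$ is a small modification $\nu:X'\to X$ on which $-K_{X'}$ is $\nu$-ample. The variety $X'$ is $\Q$-Gorenstein and \'etale locally toric, hence klt. Choose a Cartier divisor $H$ on $X$ with $\nu^*H-K_{X'}$ ample. In characteristic zero, a general $\Delta'\sim_\Q\nu^*H-K_{X'}$ with small coefficients makes $(X',\Delta')$ klt, and then $(X,\nu_*\Delta')$ is klt. In characteristic $p$, normal toric rings are direct summands of regular rings, so they are strongly $F$-regular \cite{HH}. This property can be checked on completions.

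By Theorem \ref{thm:toric}(3), no open set meeting $\Gamma_-$ is of lc type. A normal $F$-pure affine variety is of lc type, by \cite[Thms. 4.3 and 4.4]{SS}. Since the $F$-pure locus is open, this proves the statements about $X_-$.
\end{proof}

\begin{rmk}
The threefold $X_+$ is not $\Q$-Gorenstein at the finitely many points above the zeros of $\Theta$. Indeed, the cone spanned by the monomials $\xi^iu^j\tau^l$ of $T_1$ has four facets, given by the primitive linear forms
$$l,\qquad i+l,\qquad mi+j,\qquad nj-i.$$
Since $n\ge2$, there is no point where all four take the value $1$.
\end{rmk}

\section{Hypersurfaces and the Frobenius map}

In this section, $k$ has characteristic $p>0$, and we take $r=2$ in Notation \ref{nota:quadric}. Thus $M_\pm$ are smooth fivefolds, and $\Sigma\cong\PP^2$. We begin with the criteria that we need. Let $(B,\fm)$ be the local ring of a smooth variety at a closed point, and suppose that $R=B/(G)$ is a domain.
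\begin{enumerate}
\item[(F1)] $R$ is $F$-injective if and only if it is $F$-pure, and this holds if and only if $G^{p-1}\notin\fm^{[p]}$ \cite{fedder}.
\item[(F2)] If there is an element $w\in B$ such that $R[1/w]$ is regular and $wG^{p-1}\notin\fm^{[p]}$, then $R$ is strongly $F$-regular \cite{glassbrenner, HH}.
\end{enumerate}

\begin{thm}\label{thm:frob}
There exist normal irreducible hypersurfaces $X_\pm\subset M_\pm$ containing $C_\pm$, with the following properties:
\begin{enumerate}
\item $X_+$ and $X_-$ are Fourier--Mukai partners, and $X_\pm\setminus C_\pm$ is smooth;
\item all local rings of $X_+$ are strongly $F$-regular;
\item $X_-$ is not $F$-injective at any closed point of $C_-$.
\end{enumerate}
\end{thm}

When $p$ is odd, we use the binary quartic attached to a supersingular elliptic curve. Only the following classical computation is needed.

\begin{lemma}\label{lemma:quartic}
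Suppose that $p=2e+1$. There is a binary quartic $\phi(x_1,x_2)$ with no root of multiplicity greater than two, such that $\phi^e\in(x_1^p,x_2^p)$.
\end{lemma}

\begin{proof}
Let $\phi=x_1x_2(x_1-x_2)(x_1-\lambda x_2)$. The condition on the roots holds for every $\lambda\in k$. The only monomial of degree $4e=2p-2$ outside $(x_1^p,x_2^p)$ is $(x_1x_2)^{p-1}$, and its coefficient in $\phi^e$ is
$$(-1)^e\sum_{i=0}^e\binom{e}{i}^2\lambda^i.$$
This polynomial in $\lambda$ has degree $e\ge1$, so it has a root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
With $\phi$ as in the lemma, set
$$f=\begin{cases} w_1^2-\phi(x_1,x_2)\,y_1^2y_2^2 & \text{if $p$ is odd,}\\ (w_1x_1^2+w_2x_2^2)\,y_1y_2 & \text{if $p=2$.}\end{cases}$$
We can write $f$ as a polynomial of degree at most four in $w_1,w_2,a,b,c,d$. Let $N=6p$, and let $G$ be the sum of a general element of $V_N$ and the homogenization of $f$ in degree $N+1$. Let $Z\subset Q$ be the divisor $G=0$, and let $X_\pm\subset M_\pm$ be its preimages.

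By Lemma \ref{lemma:bertini} and Bertini's theorem, $Z\setminus\Sigma$ is smooth, and $Z\cap\Sigma$ is a curve which is smooth away from $o$. The second fact shows that the restriction of $dG$ to $\Sigma\times\PP^1$ is nonzero at each point of $X_\pm$ over $(Z\cap\Sigma)\setminus\{o\}$. Hence $X_\pm$ is smooth away from $C_\pm$, and so it is normal. The scheme $Z$ is a four dimensional complete intersection in $\PP^6$ which is smooth away from a curve. So it is a normal variety. The maps $X_\pm\to Z$ have connected fibres, so $X_\pm$ are varieties as well. These maps are birational, and their exceptional loci are the surfaces $(Z\cap\Sigma)\times\PP^1$. Corollary \ref{cor:flop} now gives (1).

Let $\fm$ be the maximal ideal of a closed point of $C_\pm$ in $M_\pm$. The ideal of $o$ has six generators, so its $N$th power lies in $\fm^{[p]}$. Therefore
$$G\equiv f\pmod{\fm^{[p]}}.$$
For a point of $C_-$, the ideal $\fm$ contains $w_1,x_1,x_2$. If $p=2$, then $f\in(x_1^2,x_2^2)$. If $p=2e+1$, then each term in the binomial expansion of $f^{2e}$ is divisible by $w_1^{2e+2}$ or by $\phi^e$. In both cases $G^{p-1}\in\fm^{[p]}$, and (3) follows from (F1).

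For a point of $C_+$, we have $\fm=(w_1,w_2,y_1,y_2,t-t_0)$ in one of the charts $x=(1,t)$ or $x=(t,1)$. If $p=2e+1$, then
$$w_2G^{p-1}\equiv(-1)^e\binom{p-1}{e}\,w_2\,(w_1y_1y_2)^{p-1}\phi^e\pmod{\fm^{[p]}}.$$
The binomial coefficient is nonzero in $k$, and $\phi^e$ is a polynomial in $t$ which vanishes to order at most $2e<p$ at $t_0$. So $w_2G^{p-1}\notin\fm^{[p]}$. If $p=2$, then $w_2G$ in the first chart, and $w_1G$ in the second, is congruent to $w_1w_2y_1y_2$ modulo $\fm^{[2]}$. Since $X_+$ is smooth wherever $w_1$ or $w_2$ is nonzero, (2) follows from (F2).
\end{proof}

This proves Theorem \ref{thm:introB}.

\section{On a question of Lank}

We can now collect the consequences for \cite[Question 1.1]{lank1}.

\begin{proof}[Proof of Corollary \ref{cor:intro}]
In the lowest dimensions, this is Corollary \ref{cor:klt} and Theorem \ref{thm:frob}. For the others, replace $X_\pm\to Z$ by their products with a projective space. The hypotheses of Corollary \ref{cor:flop} continue to hold. The product with $X_+$ still has toric singularities in the first construction, and is still strongly $F$-regular in the second. Multiplying by a projective space does not affect $F$-purity or $F$-injectivity. Finally, in characteristic zero, a log canonical boundary on the product with $X_-$ would restrict to one on a general copy of $X_-$.
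\end{proof}

The usual numerical invariants of a singular point can change as well. Here the example is a cone over a cubic surface.

\begin{prop}\label{prop:cubic}
In characteristic zero, there exist projective threefolds $X_\pm$ with canonical Gorenstein singularities which are Fourier--Mukai partners, such that
\begin{enumerate}
\item the singular locus of $X_+$ is a curve of hypersurface double points, and the minimal log discrepancy at every closed point is at least $2$;
\item $X_-$ has exactly one singular point, which has embedding dimension $5$, multiplicity $4$, and minimal log discrepancy $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V\subset\PP^3$ be a smooth cubic surface. Choose coordinates $w_1,w_2,b,d$ so that $V$ contains the line $b=d=0$. Then $V$ has an equation $q_1d=bq_2$, where $q_1$ and $q_2$ are quadrics. Let $Z^0\subset\A^4$ be the affine cone and $Z\subset\PP^4$ the projective cone over $V$, with vertex $0$. Setting $a=q_1$ and $c=q_2$ gives a map $Z^0\to Q$, with $r=0$. Only the vertex maps to $o$, because a common zero of $b,d,q_1,q_2$ in $\PP^3$ would be a singular point of $V$.

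The scheme $X_\pm^0=Z^0\times_QM_\pm$ is cut out by two equations in $\A^4\times\PP^1$. It is the union of $Z^0\setminus\{0\}$ and the curve $\{0\}\times\PP^1$. So it is a local complete intersection, and a normal variety. Glue it to $Z\setminus\{0\}$ to obtain a small morphism $X_\pm\to Z$. Since $Z\setminus\{0\}$ is smooth, we can extend $L_\pm$ to $X_\pm$ so that they remain mutually inverse there. They are relatively ample, so $X_\pm$ is projective, and Corollary \ref{cor:flop} applies.

In the chart $x=(1,t)$, the threefold $X_+$ is the hypersurface
$$(q_2-tq_1)(w_1,w_2,b,tb)=0.$$
For each $t$, the left side is the nonzero quadratic form which defines the residual conic of $V$ in the plane $d=tb$. The other chart is similar, so the exceptional curve consists of double points. The charts $y=(1,t)$ and $y=(t,1)$ of $X_-$ are
$$\{b=tq_1,\ d=tq_2\}\subset\A^5,\qquad \{q_1=tb,\ q_2=td\}\subset\A^5.$$
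The first is smooth along the exceptional curve. The second is a cone cut out by two quadrics, and its vertex is the only singular point of $X_-$.

The blow-up of $0$ is a crepant resolution of $Z$. So its exceptional divisor $E\cong V$ has log discrepancy $1$, and every other exceptional divisor over $Z$ has log discrepancy at least $2$. The small morphisms $X_\pm\to Z$ do not change these numbers. The centre of $E$ on $X_+$ is a curve, because $d/b$ is not constant on $V$. The centre of $E$ on $X_-$ is the singular point, because $q_1/b$ vanishes along $E$. This gives the statements about minimal log discrepancies.
\end{proof}

\begin{rmk}
For singularity categories, the passage from a complete intersection to a hypersurface with nonisolated singularities is due to Orlov \cite{orlov}. Proposition \ref{prop:cubic} shows that it can also be realized by an equivalence of the whole derived categories. In particular, the invariance of isolated singularities asserted in \cite[Cor. 6.4]{LT} needs a further hypothesis in dimension three.
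\end{rmk}

\end{document}
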